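# A short commutative proof of the blow-up bound for linear matrices with low-rank coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwamasa recently proved that if all but one of the coefficients of a linear matrix have rank at most $r$, then its $k$-th blow-up attains its noncommutative rank for every $k\ge r$. His proof uses the structure theory of central division algebras. We give a short proof of the full theorem using only linear algebra over commutative fields, unique factorization of polynomials, and the product rule. The same argument shows that $k\ge n/2$ suffices for every $n\times n$ linear matrix, improving the bound $k\ge n-1$ of Derksen and Makam.

## 1. Introduction

Let $F$ be a field and let $A=A_0x_0+\dots+A_mx_m$, where $A_i\in F^{a\times b}$. The *$k$-th blow-up* of $A$ is
$$A^{(k)}=\sum_{i=0}^m A_i\otimes X_i,$$
where the $X_i$ are $k\times k$ matrices of distinct commuting indeterminates. Its rank is taken over the field of rational functions in these indeterminates. The *noncommutative rank* of $A$ is its rank over the free skew field. It satisfies
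$$\operatorname{ncrank}A=\sup_{d\ge1}\frac1d\operatorname{rank}A^{(d)}; \tag{1}$$
see [7]. Formula (1), which may also be taken as the definition, is the only result we quote. It gives no information about which $d$ attain the supremum.

**Theorem** (Iwamasa [8, Theorem 1.1]). *Let $F$ be any field and $r$ a positive integer. Suppose that $\operatorname{rank}A_i\le r$ for $i=1,\dots,m$, with $A_0$ arbitrary. Then for every $k\ge r$,*
$$\operatorname{ncrank}A=\frac1k\operatorname{rank}A^{(k)}.$$

### Previous work

The case $r=1$ is due to Lovász [9] and to Ivanyos, Karpinski and Saxena [6]. Oki and Soma [10] showed that $k=2$ suffices for skew-symmetric coefficients of rank two. For arbitrary $n\times n$ coefficients, Derksen and Makam [2] showed that $k\ge n-1$ suffices. They used the regularity lemma of Ivanyos, Qiao and Subrahmanyam [7], which says that $k$ divides $\operatorname{rank}A^{(k)}$.

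The only earlier proof of the Theorem that we know is Iwamasa's, which passes through fifteen lemmas and propositions. It uses:

- a central division algebra $D$ of degree $k$ and a splitting field for it;
- the isomorphism $D\otimes D^{\mathrm{op}}\cong\operatorname{End}(D)$, and descent of subspaces and maps to the center;
- a rank bound for sums of two-sided multiplications;
- a perturbation analysis, through an auxiliary block matrix, of a lexicographically maximal substitution from $D$.

### What is new

Our proof needs none of these tools, and it does not assume the regularity lemma. It works directly with the kernel of $A^{(k)}$, viewed as a space of $b\times k$ matrices $U$, and rests on two observations.

1. The column space of $A_iU$ is the same for all sufficiently general $U$ in the kernel. Unless it is the whole image of $A_i$, its Plücker coordinates have degree less than $k$ in $U$. Conjugation symmetry forces this degree to be divisible by $k$, so it is zero.
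2. Given this, differentiating two linear equations satisfied by a single $U$ produces subspaces that certify the rank.

The complete proof is in Section 2. Section 3 deduces the bound $k\ge\frac12\operatorname{ncrank}A$ for arbitrary coefficients, which to our knowledge is new.

### Borrowed ideas

Certifying the rank by subspaces $S,T$ with $A_iS\subseteq T$ is standard [3]. As in [8], our certificate comes from the first step of the second Wong sequence [5]. Differentiating a kernel vector is the usual first-order argument for a matrix of maximal rank; compare [6, Lemma 2.2]. Lemma 1 is an elementary form of the weight argument that rules out universal bundles on moduli spaces; see [11]. Lemma 2 plays the role that the generic division algebra plays in [4]. Lemma 3 is in the spirit of work on locally linearly dependent operators [1].

## 2. The proof

The ranks of the blow-ups do not change when $F$ is extended, so by (1) we may assume that $F$ is infinite. Let $E=F(X)$ be the field of rational functions in the entries of the $k\times k$ matrices $X_0,\dots,X_m$. Define
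$$M:E^{b\times k}\to E^{a\times k},\qquad M(Y)=\sum_{i=0}^m A_iYX_i,\qquad N=\ker M.$$
The matrix of $M$ is $\sum_i A_i\otimes X_i^{\mathsf T}$, so $\operatorname{rank}M=\operatorname{rank}A^{(k)}$.

Put $s_i=\max_{Y\in N}\operatorname{rank}(A_iY)$. For $i\ge1$ we have $s_i\le\operatorname{rank}A_i\le k$, and therefore
$$s_i=\operatorname{rank}A_i\quad\text{or}\quad s_i<k\qquad(i=1,\dots,m). \tag{H}$$
This is the only consequence of the rank hypothesis that we use.

We write $\operatorname{col}$ for column space. Recall that over a unique factorization domain, two proportional vectors, each having entries with greatest common divisor $1$, differ by a unit.

### 2.1. Conjugation symmetry

Let $Z$ be a matrix of new indeterminates with $k$ columns and any number of rows. For $g\in GL_k(F)$, let $\sigma_g$ be the $F$-automorphism of $E(Z)$ given by the substitution
$$X_i\mapsto g^{-1}X_ig,\qquad Z\mapsto Zg.$$
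Then $\sigma_g\sigma_h=\sigma_{gh}$, and $\sigma_g$ restricts to automorphisms of $F[X]$, $F[X,Z]$, $E$ and $E[Z]$. We apply $\sigma_g$ to matrices entrywise.

**Lemma 1.** *Let $0\ne f\in E[Z]$. If $\sigma_gf\in Ef$ for all $g$, then $k$ divides $\deg_Z f$.*

*Proof.* Scale $f$ by an element of $E$ so that it lies in $F[X,Z]$ and has no nonconstant factor in $F[X]$. The same is then true of $\sigma_gf$. Hence $\sigma_gf=\chi(g)f$ with $\chi(g)\in F^\times$, and $\chi$ is a homomorphism.

The matrix $h_t=\operatorname{diag}(t,1,\dots,1)$ multiplies each monomial by a fixed integer power of $t$. Looking at one monomial of $f$, we get $\chi(h_t)=t^n$ for some integer $n$ and all $t\in F^\times$. Since $tI$ is a product of $k$ conjugates of $h_t$, we have $\chi(tI)=t^{kn}$. But $\sigma_{tI}$ fixes $X$ and multiplies $Z$ by $t$, so $\chi(tI)=t^{\deg_Z f}$. As $F$ is infinite, $\deg_Z f=kn$. ∎

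For a matrix $Y$ with $k$ columns, put $g*Y=\sigma_g(Y)g^{-1}$. Call an $E$-space of such matrices *stable* if it is closed under all the maps $Y\mapsto g*Y$. These maps are semilinear, so stability can be checked on a spanning set. From $g^{-1}X_i=\sigma_g(X_i)g^{-1}$ we get
$$M(g*Y)=g*M(Y). \tag{2}$$
In particular, $N$ is stable.

**Lemma 2.** *A stable subspace $L\subseteq E^{1\times k}$ is either $0$ or $E^{1\times k}$.*

*Proof.* Let the $l$ rows of $B$ be a basis of $L$, and let $Z$ have $k-l$ rows. The polynomial
$$f=\det\begin{pmatrix}B\\ Z\end{pmatrix}$$
is nonzero of degree $k-l$ in $Z$. By stability, $\sigma_g(B)=CBg$ for some $C\in E^{l\times l}$, so $\sigma_gf=\det(C)\det(g)f$. Lemma 1 gives $k\mid k-l$. ∎

### 2.2. One kernel element sees all columns

**Lemma 3.** *There is $U\in N$ such that $\operatorname{col}(A_iY)\subseteq\operatorname{col}(A_iU)$ for all $Y\in N$ and all $i\ge1$.*

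*Proof.* We first parametrize $N$. For $1\le p\le b$, let $L_p$ consist of the $p$-th rows of those $Y\in N$ whose first $p-1$ rows vanish. Each $L_p$ is stable, because $g*$ acts row by row. Let $J=\{p:L_p\ne0\}$. By Lemma 2,
$$\dim N=\sum_p\dim L_p=k|J|.$$
The first nonzero row of a nonzero $Y\in N$ has its index in $J$. So the map $Y\mapsto Y_J$, which keeps the rows indexed by $J$, is injective on $N$. It is therefore an isomorphism $N\to E^{J\times k}$.

Let $Z$ have rows indexed by $J$. Over $E(Z)$, the linear system
$$M(\hat U)=0,\qquad \hat U_J=Z$$
then has a unique solution $\hat U$. Its entries are linear forms in $Z$ over $E$, and substituting matrices over $E$ for $Z$ gives exactly the elements of $N$. By (2) and $g*Z=Z$, the matrix $g*\hat U$ is also a solution. Hence
$$\sigma_g(\hat U)=\hat Ug. \tag{3}$$
Since $E$ is infinite, some substitution preserves the ranks of all the matrices $A_i\hat U$. Let $U\in N$ be the result. Then $\operatorname{rank}(A_i\hat U)=\operatorname{rank}(A_iU)=s_i$.

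Fix $i\ge1$. We claim that $\operatorname{col}(A_i\hat U)\subseteq E(Z)^a$ has a basis in $E^a$. This is clear if $s_i=0$ or $s_i=\operatorname{rank}A_i$, so by (H) we may assume $0<s_i<k$.

Let $P$ be a matrix formed by $s_i$ independent columns of $A_i\hat U$. Let $\pi$ be the vector of maximal minors of $P$, divided by their greatest common divisor in $E[Z]$. Its entries have degree at most $s_i<k$. By (3), the columns of $\sigma_g(P)$ are another basis of $\operatorname{col}(A_i\hat U)$, so $\sigma_g(\pi)$ is proportional to $\pi$. The entries of each of these two vectors have greatest common divisor $1$ in $E[Z]$, so $\sigma_g(\pi)\in E\pi$.

By Lemma 1, every nonzero entry of $\pi$ has degree divisible by $k$, and hence degree $0$. Thus the ratios of the maximal minors of $P$ lie in $E$. If $P_0$ is an invertible $s_i\times s_i$ submatrix of $P$, Cramer's rule shows that $PP_0^{-1}$ has entries in $E$. This proves the claim.

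Consequently $\operatorname{col}(A_i\hat U)$ is the kernel of a matrix $Q$ with entries in $E$. The identity $QA_i\hat U=0$ survives substitution for $Z$. So for every $Y\in N$, the space $\operatorname{col}(A_iY)$ lies in the $s_i$-dimensional space $\ker Q\subseteq E^a$, with equality for $Y=U$. ∎

### 2.3. Proof of the Theorem

Take $U$ as in Lemma 3. For a space $T$ of column vectors, let $T^k$ denote the space of matrices with $k$ columns, all lying in $T$. Put
$$T=\sum_{i=1}^m\operatorname{col}(A_iU)\subseteq E^a,\qquad W=M^{-1}(T^k).$$
By Lemma 3, $T$ is also the span of the columns of all the matrices $A_iY$ with $Y\in N$ and $i\ge1$. Since $\sigma_g(A_iY)=A_i(g*Y)g$, it follows that $\sigma_g(T)=T$ for all $g$. Hence $T^k$ is stable, and by (2) so is $W$.

**Step 1: $M(W)=T^k$.** Let $\partial$ be the partial derivative with respect to the $(\alpha,\beta)$ entry of $X_i$, where $i\ge1$. Differentiating $M(U)=0$ gives
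$$M(\partial U)=-A_iU\,e_\alpha e_\beta^{\mathsf T}. \tag{4}$$
Up to sign, the right side has the $\alpha$-th column of $A_iU$ in position $\beta$ and zeros elsewhere. As $i,\alpha,\beta$ vary, these matrices span $T^k$. Therefore $M(W)=T^k$, and $W$ is spanned by $N$ together with the matrices $\partial U$.

**Step 2: $A_jW\subseteq T^k$ for $j\ge1$.** If $s_j=\operatorname{rank}A_j$, then $\operatorname{col}(A_j)\subseteq T$ and there is nothing to prove. Otherwise $s_j<k$ by (H), so $A_jUw=0$ for some nonzero $w\in E^k$. Differentiating this equation gives
$$A_j(\partial U)w=-A_jU(\partial w)\in T.$$
Also $A_jYw\in T$ for $Y\in N$. By Step 1, $A_jYw\in T$ for all $Y\in W$.

Let $L$ be the span of the row vectors $\varphi A_jY$, where $Y\in W$ and $\varphi\in E^{1\times a}$ annihilates $T$. This space is stable, since
$$g*(\varphi A_jY)=\sigma_g(\varphi)\,A_j\,(g*Y)$$
and $\sigma_g(\varphi)$ annihilates $\sigma_g(T)=T$. We have just shown that $Lw=0$, so $L\ne E^{1\times k}$. By Lemma 2, $L=0$. This says that $A_jW\subseteq T^k$.

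**Step 3: counting dimensions.** For $Y\in W$, Step 2 gives
$$A_0Y=\Bigl(M(Y)-\sum_{j=1}^mA_jYX_j\Bigr)X_0^{-1}\in T^k.$$
Hence $W\subseteq S^k$, where
$$S=\{u\in E^b: A_iu\in T\text{ for }i=0,\dots,m\}.$$
The reverse inclusion is clear, so $W=S^k$. Put $\delta=\dim S-\dim T$. By Step 1, $\dim N=\dim W-\dim T^k=k\delta$, that is,
$$\operatorname{rank}A^{(k)}=k(b-\delta).$$

Now let $d\ge1$, and let $X'_0,\dots,X'_m$ be $d\times d$ matrices of new indeterminates. After extending scalars to $E(X')$, the map $Y\mapsto\sum_iA_iYX'_i$ sends $S^d$ into $T^d$. Its kernel therefore has dimension at least $d\delta$, so
$$\operatorname{rank}A^{(d)}\le d(b-\delta).$$
Thus the supremum in (1) is attained at $d=k$. ∎

## 3. Arbitrary coefficients

Section 2 used only (H). This gives a bound with no hypothesis on the ranks of the $A_i$.

**Corollary.** *Let $A$ be any linear matrix over any field. Then $\operatorname{ncrank}A=\frac1k\operatorname{rank}A^{(k)}$ for every positive integer $k\ge\frac12\operatorname{ncrank}A$. In particular, every $k\ge n/2$ suffices when $A$ is $n\times n$.*

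The earlier bounds were $k\ge n-1$ [2] and, more generally, $k\ge\operatorname{ncrank}A-1$ (see [8]).

*Proof.* Again assume that $F$ is infinite. Suppose that the $k$-th blow-up does not attain the noncommutative rank. Then (H) fails, so there are $U\in N$ and $i\ge1$ with $\operatorname{rank}(A_iU)=k$.

The blow-ups of $A^{\mathsf T}$ have the same ranks as those of $A$. Applying the same reasoning to $A^{\mathsf T}$, with the generic matrices $X_l^{\mathsf T}$, gives $V\in E^{a\times k}$ and $j\ge1$ such that
$$\sum_{l=0}^m X_lV^{\mathsf T}A_l=0,\qquad \operatorname{rank}(V^{\mathsf T}A_j)=k.$$
The first equation implies $\operatorname{tr}(V^{\mathsf T}M(Y))=0$ for every $Y$. Identity (4) holds for any element of $N$, so taking $Y=\partial U$ gives $V^{\mathsf T}A_lU=0$ for all $l\ge1$.

Choose $t\in F$ so that $B=(1-t)A_i+tA_j$ satisfies
$$\operatorname{rank}(BU)=\operatorname{rank}(V^{\mathsf T}B)=k.$$
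This excludes only finitely many $t$. The restriction of $V^{\mathsf T}$ to $\operatorname{col}(B)$ has rank $k$ and kills the $k$-dimensional space $\operatorname{col}(BU)$. Hence $\operatorname{rank}B\ge2k$. Since $B\otimes I_k$ is a specialization of $A^{(k)}$,
$$\operatorname{ncrank}A>\frac1k\operatorname{rank}A^{(k)}\ge\operatorname{rank}B\ge2k,$$
contrary to the hypothesis on $k$. ∎
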